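\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Prym}{\mathrm{Prym}}
\newcommand{\ED}{\Omega E_D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Orbits of Prym eigenforms]{A short proof of the orbit dichotomy in Prym eigenform loci}
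\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Translation surface, Prym eigenform, kernel foliation, horocycle flow}

\begin{abstract}
Lanneau and Nguyen proved that a $\GL^+(2,\R)$-orbit in a three-dimensional Prym eigenform locus is either closed or dense in a component of the locus. We give a short proof that treats all strata and all discriminants together. It rests on the almost periodicity of the horocycle orbit of a horizontally periodic surface. It uses neither the theorem of Eskin--Mirzakhani--Mohammadi, nor complete periodicity, nor any relation between moduli of cylinders.

The argument also leads to a short proof that each of these loci contains finitely many closed orbits when its discriminant is not a square.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\HH(\kappa)$ be the stratum of translation surfaces $(X,\omega)$ whose zeros have the orders listed in $\kappa$, and let $\QQ(\kappa')$ be the analogous stratum of quadratic differentials. The group $G=\GL^+(2,\R)$ acts on these spaces. A surface whose orbit is closed in its stratum is called a \emph{Veech surface}.

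In genus two, orbit closures were classified by McMullen~\cite{Mc07}. Besides closed orbits and strata, his list contains the eigenform loci in $\HH(1,1)$, which have complex dimension three. In~\cite{Mc06} he constructed similar loci $\ED(\kappa)$ in genus up to five. They consist of \emph{Prym eigenforms}, which are orientation double covers of certain quadratic differentials (see Section~\ref{sec:background}). The loci of dimension three come from the eight strata of Table~\ref{tab:strata}. The purpose of this paper is to give a simple proof of the following theorem.

\begin{Theorem}[Lanneau--Nguyen {\cite[Theorem 1.1]{LN}}]\label{thm:main}
Let $D$ be any discriminant, and let $\ED(\kappa)$ be the Prym eigenform locus associated with a column of Table~\ref{tab:strata}. For every $(X,\omega)\in\ED(\kappa)$, one of the following holds:
\begin{enumerate}
\item the orbit $G\cdot(X,\omega)$ is closed, that is, $(X,\omega)$ is a Veech surface;
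\item the closure of this orbit is a connected component of $\ED(\kappa)$.
\end{enumerate}
\end{Theorem}

\begin{table}[htb]
\centering\footnotesize
\begin{tabular}{|c|cccccccc|}
\hline
$\kappa'$ & $(-1^6,2)$ & $(-1^3,1,2)$ & $(-1^4,4)$ & $(-1^2,6)$ & $(1,1,2)$ & $(-1,2,3)$ & $(-1,1,4)$ & $(8)$\\
$\kappa$ & $(1,1)$ & $(1,1,2)$ & $(2,2)^{\rm odd}$ & $(3,3)$ & $(1,1,2,2)$ & $(1,1,4)$ & $(2,2,2)^{\rm even}$ & $(4,4)^{\rm even}$\\
$g(X)$ & 2 & 3 & 3 & 4 & 4 & 4 & 4 & 5\\
\hline
\end{tabular}
\medskip
\caption{The strata $\QQ(\kappa')$, and the strata $\HH(\kappa)$ containing their double covers.}
\label{tab:strata}
\end{table}

We know of two earlier proofs. The theorem follows from the general results of Eskin, Mirzakhani and Mohammadi~\cite{EM,EMM}. The direct proof in~\cite{LN} starts from complete periodicity~\cite{Ca,LNcp,Wcyl}. It analyses stable and unstable cylinder decompositions, bounds the number of cylinders, and establishes rational relations between their moduli, separately for square and non-square $D$. It then uses Kronecker's theorem if some periodic direction is not parabolic, and a computation with the twists of the cylinders otherwise.

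Here this analysis is replaced by Lemma~\ref{lm:key}, whose proof takes a few lines. Apart from standard facts on period coordinates and the kernel foliation, the proof of Theorem~\ref{thm:main} quotes one result, which holds in every stratum: the closure of a horocycle orbit contains a horizontally periodic surface~\cite{SW}.

As an application we reprove the second main result of~\cite{LN}, in all eight cases.

\begin{Theorem}\label{thm:finite}
For $\kappa$ as in Table~\ref{tab:strata} and $D$ not a square, the number of closed $G$-orbits in $\ED(\kappa)$ is finite.
\end{Theorem}

This is due to McMullen~\cite{Mc05} for $\kappa=(1,1)$ and to Lanneau and Nguyen~\cite{LN} for $\kappa=(2,2)^{\rm odd}$. The general case was proved by Lanneau, Nguyen and Wright~\cite{LNW}, using~\cite{EM,EMM}.

\begin{Remark}[Origin of the ideas]\hfill
\begin{itemize}
\item The general plan comes from~\cite{LN}: produce a segment of the kernel foliation with the horocycle flow, repeat in a second direction, and conclude that the orbit closure is open. Proposition~\ref{prop:local} and Lemma~\ref{lm:persist} are known (see~\cite{Mc06,LN}), and we prove them again.
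\item Shearing two nearby orbits of a unipotent flow along return times is a classical method of Margulis, Dani and Ratner; see~\cite{DM,Ra}. It was applied to horocycle invariant measures on eigenform loci in~\cite{CW,BSW,CWY}. Our observation is that, at a periodic surface, its simplest topological form is enough for Theorem~\ref{thm:main}.
\item The use of~\cite{SW} to find periodic directions on Prym eigenforms is due to Wright~\cite{Wcyl,Wsurvey}. Proposition~\ref{prop:directions} is a variant of his argument.
\item For Theorem~\ref{thm:finite} we follow~\cite{LNW} in comparing a ratio of moduli with its Galois conjugate along the kernel foliation. A computation with four directions replaces their use of Zariski density and escape from subvarieties.
\end{itemize}
\end{Remark}

\subsection*{Outline of the paper}
Write $x+v$ for the surface obtained by moving $x$ along the kernel foliation by a vector $v\in\R^2$. We need three properties of a surface $x$ in $\ED(\kappa)$.
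\begin{enumerate}
\item The nearby surfaces of the locus are the $g(x+v)$ with $g$ close to $\Id$ and $v$ small, and $g(x+v)=gx+gv$ (Section~\ref{sec:kernel}).
\item A periodic direction of $x$ stays periodic on $x+v$ for small $v$ (Section~\ref{sec:cylinders}).
\item The surface $x$ has at least two periodic directions (Section~\ref{sec:cylinders}).
\end{enumerate}

\subsubsection*{Sketch of proof of Theorem~\ref{thm:main}}
Suppose that an orbit closure contains surfaces $x+v_n$ with $0\ne v_n\to0$. We can arrange that $x$ is horizontally periodic and that no $v_n$ is horizontal. The horocycle flow $u_t$ sends $x+v_n$ to $u_tx+u_tv_n$. The first term returns close to $x$ with bounded gaps in time, while the second moves horizontally with a non-zero speed that tends to $0$. Hence the orbit closure contains $x+(s,0)$ for all small $s$. A second periodic direction turns this segment into a neighborhood of $x$. The details are in Section~\ref{sec:proof}.

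\subsubsection*{Sketch of proof of Theorem~\ref{thm:finite}}
By the same argument, infinitely many closed orbits would be dense in an open set. On a Veech surface $x+v$, each periodic direction gives an equation between $v$ and its Galois conjugate. In Section~\ref{sec:finite} we find four such equations that cannot all hold on a dense set.

\section{Background}\label{sec:background}

General references are~\cite{Zo,Wsurvey}. We identify $\C$ with $\R^2$ and put $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The set of zeros of $\omega$ is denoted by $\Sigma$. The class $[\omega]\in H^1(X,\Sigma;\C)$ provides orbifold charts on the stratum, called period charts. In these charts $G$ acts through the coefficients.

\subsection{Prym eigenforms}
Fix a column of Table~\ref{tab:strata}. A \emph{Prym involution} of $(X,\omega)\in\HH(\kappa)$ is a holomorphic involution $\tau$ such that $\tau^*\omega=-\omega$ and $(X/\tau,\omega^2)\in\QQ(\kappa')$. Each $\kappa'$ has exactly one even entry, say $2k$. Therefore $\tau$ exchanges two zeros of order $k$ and fixes any other zero.

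A superscript ${}^-$ denotes the $(-1)$-eigenspace of $\tau$. In all eight cases the symplectic space $H^1(X,\R)^-$ has dimension four. Taking real parts identifies it with the space $\Omega(X)^-$ of anti-invariant holomorphic forms, and so gives it a complex structure. Let $L\subset H^1(X,\R)^-$ be the lattice dual to $H_1(X,\Z)^-$. The endomorphisms of the Prym variety
$$\Prym(X,\tau)=(\Omega(X)^-)^*/H_1(X,\Z)^-$$
correspond by duality to the complex linear elements of $\mathrm{End}(L)$.

Let $\Ord_D=\Z[T]/(T^2+bT+c)$, where $b,c\in\Z$ and $D=b^2-4c>0$. The surface $(X,\omega)$ belongs to $\ED(\kappa)$ if, for some Prym involution $\tau$, the ring $\Ord_D$ embeds in $\mathrm{End}(\Prym(X,\tau))$ as a proper subring of self-adjoint endomorphisms having $\omega$ as an eigenvector. Here \emph{proper} means that the quotient of the additive groups is torsion free.

\subsection{Periodic directions}
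A direction is \emph{periodic} if every leaf in this direction is a closed geodesic or a saddle connection. The surface is then a finite union of cylinders, glued along saddle connections. The \emph{period} of a cylinder is the integral of $\omega$ over an oriented core curve, and its \emph{modulus} is its height divided by its circumference.

\begin{Theorem}[Smillie--Weiss {\cite[Corollary 6]{SW}}]\label{thm:SW}
For every translation surface $x$, the closure of $\{u_tx:t\in\R\}$ in the stratum contains a horizontally periodic surface.
\end{Theorem}

\section{Kernel foliation and local structure}\label{sec:kernel}

To avoid a sign ambiguity we label two zeros. Let $\HH$ be the space of quadruples $x=(X,\omega,P,Q)$, where $(X,\omega)\in\HH(\kappa)$ and $P,Q$ are distinct zeros of $\omega$. The forgetful map $\pi:\HH\to\HH(\kappa)$ is a finite orbifold cover, so it is proper and closed. Let $\M\subset\HH$ be the set of $x$ such that $(X,\omega)$ is an eigenform for $\Ord_D$ with respect to a Prym involution exchanging $P$ and $Q$. Thus $\pi(\M)=\ED(\kappa)$.

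Let $\xi\in H^1(X,\Sigma;\R)$ be the coboundary of the function on $\Sigma$ that equals $-1/2$ at $P$, $1/2$ at $Q$, and $0$ elsewhere. It vanishes on closed curves. For $v\in\C$, the class $v\xi$ defines a vector field on $\HH$ that is constant in period charts. We denote by $x+v$ the image of $x$ under its time-one flow, when this exists. The following properties are standard; see~\cite[\S4]{BSW} and~\cite[\S9.6]{Zo}.
\begin{itemize}
\item[(K1)] The map $(x,v)\mapsto x+v$ is continuous, and its domain is an open set containing $\HH\times\{0\}$. For fixed $x$ and small $v,w$, we have $(x+v)+w=x+(v+w)$.
\item[(K2)] If $x+v$ is defined and $g\in G$, then $gx+gv$ is defined and equals $g(x+v)$.
\item[(K3)] Fix small discs around $P$ and $Q$. For $v$ small enough, $x+v$ is obtained from $x$ by changing the flat structure inside these discs only. The absolute periods do not change.
\end{itemize}
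Note that $g$ may be arbitrarily large in (K2), since $g$ carries the vector field $v\xi$ to $(gv)\xi$.

\begin{Proposition}\label{prop:local}
The set $\M$ is closed in $\HH$ and $G$-invariant. If $x\in\M$, then $x+v\in\M$ for all small $v$. If $x_n\to x$ in $\M$, then for large $n$
$$x_n=g_n(x+v_n),\qquad\text{with } g_n\to\Id \text{ and } v_n\to0.$$
\end{Proposition}

\begin{proof}
Take any $x=(X,\omega,P,Q)\in\HH$ and a small period chart at $x$. The mapping class group acts properly discontinuously on marked surfaces, and linearly on periods. So a surface of the chart has a Prym involution exchanging $P$ and $Q$ exactly when its class lies in $H^1(X,\Sigma;\C)^-$ for one of the finitely many such involutions $\tau$ of $x$. If there is no such $\tau$, the chart misses $\M$. Otherwise fix one, and let $\eta$ be a form of the chart whose class lies in this subspace.

The real and imaginary parts of $\eta$ span a symplectic plane $S_\eta\subset H^1(X,\R)^-$. Both $S_\eta$ and $S_\eta^\perp$ are complex lines for the complex structure underlying $\eta$. Let $\lambda\neq\lambda'$ be the roots of $T^2+bT+c$, in either order, and put
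$$T_\eta=\lambda\,\Id_{S_\eta}\oplus\lambda'\,\Id_{S_\eta^\perp}.$$
This map is self-adjoint and complex linear. If $\eta$ is an eigenform, the generator of $\Ord_D$ preserves both lines and is not a scalar, so it acts as $T_\eta$ for one of the two orders. Hence $\eta$ is an eigenform if and only if, for one of the two orders, $T_\eta$ lies in $\mathrm{End}(L)$ and generates a proper subring of it. Now $T_\eta$ depends continuously on $\eta$, and $\mathrm{End}(L)$ is closed and discrete. So, after shrinking the chart, $\eta$ is an eigenform for $\tau$ if and only if $\omega$ is one and $S_\eta=S_\omega$.

The kernel of $H^1(X,\Sigma;\C)^-\to H^1(X,\C)^-$ is $\C\xi$, because $P$ and $Q$ are the only zeros moved by $\tau$. Thus $S_\eta=S_\omega$ if and only if $[\eta]=g([\omega]+v\xi)$ for some pair $(g,v)$, which then depends continuously on $\eta$. This condition does not involve $\tau$.

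Consequently the chart misses $\M$ if $x\notin\M$, and it meets $\M$ in the set of surfaces $g(x+v)$ with $(g,v)$ near $(\Id,0)$ if $x\in\M$. It follows that $\{g:gx\in\M\}$ is open and closed in the connected group $G$, which gives invariance.
\end{proof}

The next lemma will let us forget the labels.

\begin{Lemma}\label{lm:labels}
The map $\pi:\M\to\ED(\kappa)$ is open.
\end{Lemma}

\begin{proof}
Suppose that two Prym involutions $\tau,\tau'$ of $(X,\omega)$ exchange different pairs of zeros. Then there are at least three zeros of order $k$, so $\kappa=(2,2,2)$. The automorphism $\tau\tau'$ of $(X,\omega)$ permutes the three zeros cyclically, so one of its powers carries the first pair to the second. In all cases, therefore, the fibers of $\pi|_\M$ are the orbits of the involution that swaps the labels $P$ and $Q$. Being continuous and closed, $\pi|_\M$ is the quotient map by this involution. Hence it is open.
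\end{proof}

\section{Cylinder decompositions}\label{sec:cylinders}

\begin{Lemma}\label{lm:persist}
A periodic direction of $x\in\HH$ is periodic on $x+v$ for all small $v$. Each cylinder of $x$ in this direction gives a cylinder of $x+v$ with the same period.
\end{Lemma}

\begin{proof}
By (K2) we may assume that the direction is horizontal. Choose a closed geodesic inside each cylinder of $x$, and take the discs of (K3) disjoint from these curves. The curves are then closed horizontal geodesics for the form $\omega_v$ of $x+v$ as well, with the same periods.

Cut the surface along these curves, and let $Y$ be one of the resulting compact pieces. It retracts onto a graph of horizontal saddle connections of $x$, so $\mathrm{Im}\,\omega$ has zero integral over every loop in $Y$. The same holds for $\mathrm{Im}\,\omega_v$, since absolute periods are unchanged. Hence $\mathrm{Im}\,\omega_v=dh$ for a function $h:Y\to\R$. The level sets of $h$ are compact, so they are finite graphs. Every horizontal leaf of $x+v$ in $Y$ lies in one of them, and is therefore a closed geodesic or a saddle connection.
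\end{proof}

\begin{Proposition}\label{prop:directions}
Every $x\in\M$ has infinitely many periodic directions.
\end{Proposition}

\begin{proof}
After a rotation, we may assume that no non-zero absolute period of $x$ is horizontal. By Theorem~\ref{thm:SW} and the properness of $\pi$, some sequence $u_{t_n}x$ converges to a horizontally periodic surface $y\in\M$. By Proposition~\ref{prop:local},
$$x=u_{-t_n}g_n(y+v_n),\qquad g_n\to\Id,\quad v_n\to0.$$
Let $w$ be the period of a horizontal cylinder of $y$. By Lemma~\ref{lm:persist}, for large $n$ the vector $w_n=u_{-t_n}g_nw$ is the period of a cylinder in a periodic direction of $x$. Its second coordinate is non-zero by our assumption. It equals the second coordinate of $g_nw$, so it tends to $0$. Thus the $w_n$ take infinitely many values, whereas each direction carries only finitely many cylinders.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

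In the next two statements, $Z$ is any closed $G$-invariant subset of $\M$.

\begin{Lemma}\label{lm:key}
Let $x\in\M$ be periodic in the direction of a vector $e\neq0$. Suppose that $x+v_n\in Z$, where $v_n\to0$ and $v_n\notin\R e$. Then $x+se\in Z$ for every $s\in\R$ for which $x+se$ is defined.
\end{Lemma}

\begin{proof}
By (K2) we may assume that $e=(1,0)$. Write $v_n=(a_n,b_n)$, so that $b_n\ne0$. Let $\mu\in\R^m$ be the vector of moduli of the $m$ horizontal cylinders of $x$. Twisting these cylinders independently defines a continuous map $F:\R^m/\Z^m\to\HH$ such that $u_tx=F(t\mu)$.

Let $\delta>0$. By compactness, finitely many $\delta$-balls centered on the image of $\R\mu$ in $\R^m/\Z^m$ cover this image. Say their centers are points $t'\mu$ with $|t'|\le R$. Then every real number $r$ is within $R$ of a number $t=r-t'$ such that $t\mu$ is $\delta$-close to $0$ in the torus. Apply this to $r=s/b_n$, with $n$ so large that $R|b_n|<\delta$. The resulting $t$ also satisfies $|tb_n-s|<\delta$.

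Letting $\delta\to0$, we obtain along a subsequence times $t_n$ with $u_{t_n}x\to x$ and $t_nb_n\to s$. By (K2) and (K1),
$$u_{t_n}(x+v_n)=u_{t_n}x+(a_n+t_nb_n,\,b_n)\longrightarrow x+(s,0).$$
The left-hand side lies in $Z$, and so does the limit.
\end{proof}

\begin{Corollary}\label{cor:open}
Let $x\in\M$. Suppose that $x+v_n\in Z$, where $v_n\to0$ and $v_n\ne0$. Then $Z$ is a neighborhood of $x$ in $\M$.
\end{Corollary}

\begin{proof}
By Proposition~\ref{prop:directions}, $x$ is periodic in the directions of two independent vectors $e$ and $f$. After passing to a subsequence and possibly exchanging $e$ and $f$, we have $v_n\notin\R e$ for all $n$. By (K1) and Lemma~\ref{lm:persist}, we can choose $\eps>0$ such that (K1) applies to the vectors $se$ and $tf$ with $|s|,|t|<\eps$, and such that the surfaces $x+se$ with $|s|<\eps$ are periodic in the direction of $f$.

Lemma~\ref{lm:key} gives $x+se\in Z$ for all $|s|<\eps$. Fix such an $s$ and put $y=x+se$. Then $y+e/n\in Z$ for large $n$, so Lemma~\ref{lm:key} applies to $y$ in the direction of $f$. It gives
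$$x+(se+tf)=y+tf\in Z\qquad\text{for } |t|<\eps.$$
Thus $x+v\in Z$ for all small $v$. Since $Z$ is $G$-invariant, Proposition~\ref{prop:local} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lift $(X,\omega)$ to $x\in\M$ and put $Z=\overline{Gx}\subset\M$. Since $\pi$ is closed, $\pi(Z)$ is the closure of $G\cdot(X,\omega)$ in $\HH(\kappa)$. If $Z=Gx$, this orbit is closed.

Otherwise, consider any $y\in Z\setminus Gx$. By Proposition~\ref{prop:local}, $Gx$ contains surfaces $y+v_n$ with $v_n\to0$. We have $v_n\neq0$ because $y\notin Gx$. By Corollary~\ref{cor:open}, $y$ lies in the interior of $Z$ in $\M$. This interior is therefore non-empty, so it meets $Gx$. It is $G$-invariant, so it contains $Gx$ as well as $Z\setminus Gx$. Hence $Z$ is open in $\M$.

By Lemma~\ref{lm:labels}, $\pi(Z)$ is open in $\ED(\kappa)$. It is also closed and connected, so it is a connected component.
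\end{proof}

\section{Application to closed orbits}\label{sec:finite}

We now prove Theorem~\ref{thm:finite}. Assume that $D$ is not a square. Let $K=\Q(\sqrt D)$, and let $\sigma$ be its non-trivial automorphism. We call $x\in\M$ a Veech surface if $\pi(x)$ is one. Three classical facts are used, in this section only.
\begin{itemize}
\item[(F1)] The stabilizer of a Veech surface in $\SL(2,\R)$ is a lattice (Smillie; see~\cite{SW}). In each periodic direction, the moduli of its cylinders have rational ratios~\cite{Ve}.
\item[(F2)] If a hyperbolic matrix $A\in\SL(2,\R)$ stabilizes a translation surface, then the absolute and the relative periods have the same $\Q$-span. This span is a vector space of dimension two over $\Q(\tr A)$ (\cite{KS}, \cite[\S9]{Mc03}).
\item[(F3)] Each stratum contains a compact set that meets every $G$-orbit. This is a consequence of the non-divergence of horocycles~\cite[Theorem 6.3]{MW}.
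\end{itemize}

\begin{Proposition}\label{prop:notdense}
Veech surfaces are not dense in any non-empty open subset $W$ of $\M$.
\end{Proposition}

\begin{proof}
Suppose that they are. By Proposition~\ref{prop:local} and (K1), for each $x\in W$ the set $V_x$ of vectors $v$ such that $x+v$ is a Veech surface is dense near $0$.

\smallskip
\emph{Step 1: choice of four directions.} Let $x\in W$ be a Veech surface. The $\Q$-span of its absolute periods is $\Lambda=\omega(H_1(X,\Q)^-)$. It has dimension at most four, it is not contained in a real line, and it is a $K$-vector space because $\omega$ is an eigenform. After applying an element of $G$ to $x$ and $W$, we may thus assume that $\Lambda=K^2$.

Let $A$ be a hyperbolic matrix stabilizing $\pi(x)$, and put $r=\tr A$. Since $A$ preserves $\Lambda$, its entries lie in $K$. Applying (F2) to $A^2$ shows that $r^2\notin\Q$. Let $w$ be the period of a cylinder in a periodic direction of $x$. It is not an eigenvector of $A$, because $x$ does not have arbitrarily short closed geodesics. For $j=0,1,2,3$, the direction of $A^jw$ is periodic, and we put $\ell_j(v)=\det(A^jw,v)$. These linear forms have coefficients in $K$, consecutive ones are independent, and by Cayley--Hamilton
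\begin{equation}\label{eq:CH}
\ell_{j-1}+\ell_{j+1}=r\,\ell_j\qquad(j=1,2).
\end{equation}

By Lemma~\ref{lm:persist}, the four directions are periodic on $x+v$ for small $v$. Call a periodic direction \emph{stable} if $\xi$ vanishes on all saddle connections in this direction. A relative class $\gamma$ has period $\omega(\gamma)+\xi(\gamma)v$ on $x+v$. So the four directions are stable when $v$ avoids countably many lines. Stability is an open condition on $v$, since the saddle connections concerned keep their periods and account for all separatrices in their direction. Replacing $x$ by a suitable Veech surface $x+v\in W$, we may assume that the four directions are stable on $x$. We keep the same $\Lambda$, $r$ and $\ell_j$.

\smallskip
\emph{Step 2: one equation for each direction.} Fix $j$. Consider a cylinder of $x$ in the direction of $A^jw$, with period $p$, and a saddle connection $\gamma$ crossing it. With suitable orientations, its area on $x+v$ is $\det(p,\omega(\gamma)+\xi(\gamma)v)$ for small $v$. Its modulus is this area divided by $|p|^2$. By (F2), the modulus is an affine function of $\ell_j(v)$ with coefficients in $K$.

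The classes $\gamma$, together with the saddle connections parallel to $A^jw$, generate $H_1(X,\Sigma;\Z)$. Since $\xi\ne0$, these affine functions are not all constant. The total area is constant, so one of them increases and another decreases. Both are positive at $0$. Their ratio is therefore $m_j(\ell_j(v))$, where $m_j$ is an invertible M\"obius transformation with coefficients in $K$.

For small $v\in V_x$, we have $v\in K^2$ by (F2) and $m_j(\ell_j(v))\in\Q$ by (F1). Let $m_j^\sigma$ be obtained from $m_j$ by conjugating its coefficients. Then
\begin{equation}\label{eq:galois}
\sigma(\ell_j(v))=\phi_j(\ell_j(v)),\qquad\text{where }\phi_j=(m_j^\sigma)^{-1}\circ m_j.
\end{equation}
Taking $v=0$ gives $\phi_j(0)=0$. So the M\"obius transformation $\phi_j$ is smooth near $0$, and its derivative $d_j$ at $0$ is non-zero.

\smallskip
\emph{Step 3: the contradiction.} Apply $\sigma$ to~\eqref{eq:CH} and use~\eqref{eq:galois}. For small $v\in V_x$ we obtain
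$$\phi_{j-1}(\ell_{j-1}(v))+\phi_{j+1}(\ell_{j+1}(v))=\sigma(r)\,\phi_j(\ell_j(v))\qquad(j=1,2).$$
By density this holds for all small $v\in\R^2$. Differentiating at $0$ gives
$$d_{j-1}\ell_{j-1}+d_{j+1}\ell_{j+1}=\sigma(r)\,d_j\ell_j.$$
Up to a factor, \eqref{eq:CH} is the only linear relation between these three forms. Hence $rd_{j\pm1}=\sigma(r)d_j$. In particular $rd_2=\sigma(r)d_1$ and $rd_1=\sigma(r)d_2$, so $r^2=\sigma(r^2)$. This contradicts $r^2\notin\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $\M$ contains a sequence of Veech surfaces $x_n$ lying in distinct orbits. By (F3) and the properness of $\pi$, we may assume that $x_n$ converges to some $x\in\M$. Write $x_n=g_n(x+v_n)$ as in Proposition~\ref{prop:local}. The orbits are distinct, so at most one $v_n$ vanishes. By Corollary~\ref{cor:open}, the closure of $\bigcup_n Gx_n$ is a neighborhood of $x$ in $\M$. This contradicts Proposition~\ref{prop:notdense}.
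\end{proof}

\end{document}
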